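\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\One}{\mathbb{I}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}

\title{Cointeractions of the Core Hopf Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kreimer and Yeats found a cointeraction between renormalization and Cutkosky cuts inside one fixed Feynman graph with one fixed spanning tree. We remove both choices: a single bialgebra of cuts cointeracts with the non-cocommutative core Hopf algebra of all graphs. We then prove a converse. For any set of masses, every cointeraction with a Hopf algebra in which the conjugates of a graph are its minors comes from ours by specialization and an inner automorphism. The free incidence bialgebra of cut graphs, in contrast, does not cointeract with renormalization. On Green functions our coaction is conjugation by the sum over trees.
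\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Two operations on Feynman graphs organize much of perturbative quantum field theory. Renormalization extracts bridgeless subgraphs and is governed by the core coproduct \cite{CK,core}
\[
\Delta(\Gamma)=\sum_\gamma \gamma\otimes\Gamma/\gamma .
\]
The study of monodromy pairs each reduced graph $\Gamma/F$, where $F$ is a forest, with the cut that puts all edges outside $F$ on-shell. This leads to an incidence coaction \cite{ABDG,coaction}
\begin{equation}\label{rhoI}
\rho_I(\Gamma)=\sum_F \Gamma/F\otimes(\Gamma,F).
\end{equation}
One would like the two to cointeract in the sense of \cite{Foissy}, so that one may renormalize and cut in either order.

Kreimer and Yeats \cite[Theorem C.2]{KY} proved a statement of this kind after fixing a parent graph and a spanning tree. Their subgraphs are unions of fundamental cycles, so their Hopf algebra is cocommutative, and their product merges subgraphs of the parent. The core Hopf algebra itself is not covered by their theorem.

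We prove three results, for an arbitrary nonempty set $\mathsf M$ of masses. Let $H$ be the core Hopf algebra, with the conventions of Section~\ref{seccore}.

First, the cointeraction needs neither a parent graph nor a tree. Replace $(\Gamma,F)$ in \eqref{rhoI} by the monomial that has a factor $u$ for each loop, $c_m$ for each on-shell edge of mass $m$, and $x_m$ for each off-shell edge of mass $m$. The result is a coaction $\rho$ of a bialgebra $\cB=\Q[u,c_m,x_m]$, and
\begin{equation}\label{coint}
m_{1,3,24}\circ(\rho\otimes\rho)\circ\Delta=(\Delta\otimes\id)\circ\rho
\end{equation}
holds on all of $H$, where $m_{1,3,24}$ multiplies the second and fourth factors and puts the product last. The same holds on Cutkosky graphs (Theorem~\ref{thmcoint}). The identity of Kreimer and Yeats consists of some of the terms of \eqref{coint}.

Second, nothing more is possible as long as the conjugates of a graph are its minors. We determine all automorphisms of $H$ with this property (Theorem~\ref{thmclass}). Modulo inner automorphisms they form the group $\mathbb G_m\times\mathrm{Aff}_1^{\mathsf M}$ of invertible characters of $\cB$. This disproves the strongest statement one might hope for, namely that \eqref{rhoI} itself is a cointeraction. The cointeraction axioms force cuts to be evaluated edge by edge (Corollary~\ref{nogo}).

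Third, we compute the coaction on Green functions in closed form (Theorem~\ref{thmgreen}).

Besides \cite{KY}, the closest earlier work is that of Berghoff and Kreimer \cite{BeK}, who show that the coproduct on graph--forest pairs is compatible with the boundary of the cubical chain complex. Working without a fixed tree is also the subject of the last part of a talk by Yeats \cite{talk}; we have not been able to consult that part. There are cointeractions on matroid-like objects in \cite{FM,boolean}, but their coactions are not sums over reduced graphs. Sources for individual techniques are given where they are used.

\subsection*{Organization of the paper}
Section~\ref{secgraphs} sets up graphs and proves the bijection behind \eqref{coint}. Section~\ref{sechopf} defines the bialgebras. Section~\ref{seccoactions} proves the cointeraction, compares it with \cite{KY}, and states the classification and its consequences. Green functions are treated in Section~\ref{secgreen}, and Section~\ref{secconcl} concludes. The classification is proved in Appendix~\ref{app}.

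\section{Graphs and their forests}\label{secgraphs}
\subsection{Graphs}
Graphs are finite and may have multiple edges, self-loops and vertices of any valence. Each edge $e$ has a mass $m_e\in\mathsf M$, and isomorphisms preserve masses. A one-element set $\mathsf M$ gives unlabelled graphs. We write $e_\Gamma$, $v_\Gamma$ and $|\Gamma|$ for the numbers of edges, vertices and independent loops.

Subgraphs are given by sets of edges. We write $\Gamma/A$ for the contraction of $A$, and $\Gamma-A$ for its deletion, keeping all vertices. A \emph{minor} is obtained by contracting and deleting edges and discarding isolated vertices. A \emph{forest} is a possibly empty set of edges that contains no cycle. A \emph{bridge} is an edge that lies on no cycle. We often use that a contraction does not change which of the remaining edges are bridges.

A \emph{block} is either a tadpole $\ell_m$, that is, one vertex with one self-loop of mass $m$, or a connected graph with at least two edges and no self-loops that stays connected when any one vertex is removed. The edges of a bridgeless graph are partitioned into its maximal blocks, and every cycle lies in one of them.

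\subsection{Cuts}
As in \cite{KY}, a \emph{Cutkosky graph} $(\Gamma;C)$ is a bridgeless graph, possibly with external edges, together with a set $C$ of internal edges each of which joins two different components of $\Gamma-C$. We allow $C=\emptyset$. Contracting edges outside $C$ gives a Cutkosky graph again. Let $H_C$ be the $\Q$-span of the isomorphism classes of Cutkosky graphs.

\subsection{Sub- and co-graphs}
The next lemma interchanges extracting a subgraph and contracting a forest. It rests on the standard splitting of an edge set into cycles and bridges; see \cite{BV} for related sums over forests in the core Hopf algebra.

\begin{lem}\label{bij}
Let $\Gamma$ be a graph. The map
\[
(\gamma,F_1,F_2)\mapsto(F,\eta)=(F_1\cup F_2,\ \gamma\setminus F_1)
\]
is a bijection between
\begin{itemize}
\item triples of a bridgeless subgraph $\gamma$, a forest $F_1$ of $\gamma$ and a forest $F_2$ of $\Gamma/\gamma$, and
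\item pairs of a forest $F$ of $\Gamma$ and a bridgeless subgraph $\eta$ of $\Gamma/F$.
\end{itemize}
Moreover $(\Gamma/F)/\eta=(\Gamma/\gamma)/F_2$, and $\eta$ has the same blocks as $\gamma/F_1$.
\end{lem}
\begin{proof}
Take a triple. The edges of $F_2$ are bridges of $(\gamma\cup F_2)/\gamma$, hence of $\gamma\cup F_2$. So every cycle of $\eta\cup F=\gamma\cup F_2$ lies in $\gamma$. It follows that $F$ is a forest and that $\gamma$ is the union of the cycles of $\eta\cup F$, which proves injectivity. The subgraph $\eta$ of $\Gamma/F$ arises from $(\gamma\cup F_2)/F_1$ by contracting the bridges $F_2$. It is therefore bridgeless, with the same blocks as $\gamma/F_1$. Both co-graphs equal $\Gamma/(\gamma\cup F_2)$.

Conversely, take a pair and let $\gamma$ be the union of the cycles of $\eta\cup F$. No edge of $\eta$ is a bridge of $(\eta\cup F)/F$, so $\eta\subseteq\gamma$. The edges of $F\setminus\gamma$ are bridges of $\eta\cup F$, so they form a forest of $\Gamma/\gamma$. Thus $(\gamma,F\cap\gamma,F\setminus\gamma)$ is a preimage.
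\end{proof}

\section{Hopf algebras}\label{sechopf}
\subsection{The core Hopf algebra $H$}\label{seccore}
Let $H$ be the polynomial algebra over $\Q$ on the isomorphism classes of blocks. A bridgeless graph stands for the product of its blocks, so a graph without edges is the unit $\One$. Set
\[
\Delta(\Gamma)=\sum_{\gamma\subseteq\Gamma\text{ bridgeless}}\gamma\otimes\Gamma/\gamma,
\]
including $\gamma=\emptyset$ and $\gamma=\Gamma$. The formula is multiplicative over blocks, and both iterates of $\Delta$ are the sum over chains $\gamma_1\subseteq\gamma_2$ of bridgeless subgraphs. So $H$ is a connected Hopf algebra, graded by loop number. Its counit is $\hat\One$. It coacts on Cutkosky graphs by
\[
\bar\Delta(\Gamma;C)=\sum_{\gamma\text{ bridgeless},\ \gamma\cap C=\emptyset}\gamma\otimes(\Gamma/\gamma;C),
\]
where external edges are kept on the co-graph.

Thus in $H$ one-vertex joins are products (compare \cite{BlK}), subgraphs carry no external edges, and two-valent vertices are kept. These conventions differ from those for $H_{core}$ in \cite[Section 3]{KY}. They match the cointeraction theorem of that paper, which records subgraphs by their internal edges only. Remark~\ref{forced} explains why the first two are needed.

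\subsection{The incidence bialgebra $I$}
Let $I$ be the polynomial algebra on the isomorphism classes of pairs $(\Gamma,F)$ of a block and a forest, again extended to bridgeless graphs by taking products. Put
\[
\Delta_I(\Gamma,F)=\sum_{F'\subseteq F}(\Gamma/F',F\setminus F')\otimes(\Gamma,F').
\]
The counit of $(\Gamma,F)$ is $1$ if $F=\emptyset$ and $0$ otherwise. The forests of $\Gamma/F'$ are the sets $F\setminus F'$ with $F\supseteq F'$ a forest of $\Gamma$. Hence $I$ is a bialgebra and \eqref{rhoI} is a multiplicative coaction $H\to H\otimes I$.

\subsection{The bialgebra $\cB$}
Let $\cB=\Q[u,c_m,x_m:m\in\mathsf M]$ with
\[
\Delta_{\cB}(u)=u\otimes u,\qquad \Delta_{\cB}(c_m)=c_m\otimes c_m,\qquad
\Delta_{\cB}(x_m)=x_m\otimes c_m+1\otimes x_m,
\]
and with counit $u,c_m\mapsto1$, $x_m\mapsto0$. A character $\beta:\cB\to R$ is invertible under convolution exactly when $\beta(u)$ and all $\beta(c_m)$ are units. These characters form the group $R^\times\times\mathrm{Aff}_1(R)^{\mathsf M}$. Define
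\[
w(\Gamma,F)=u^{|\Gamma|}\prod_{e\in F}x_{m_e}\prod_{e\notin F}c_{m_e}.
\]
This monomial has the shape of a Cutkosky integrand, with a measure for each loop, a propagator for each off-shell edge and a delta function for each on-shell edge. Expanding $\Delta_{\cB}$ edge by edge and using $|\Gamma/F'|=|\Gamma|$ gives
\begin{equation}\label{wmor}
\Delta_{\cB}\,w(\Gamma,F)=\sum_{F'\subseteq F}w(\Gamma/F',F\setminus F')\otimes w(\Gamma,F').
\end{equation}
So $w:I\to\cB$ is a morphism of bialgebras.

\section{Coactions}\label{seccoactions}
\subsection{Cointeracting bialgebras}
On $H$ and $H_C$ define, summing over forests,
\[
\rho(\Gamma)=\sum_F\Gamma/F\otimes w(\Gamma,F),\qquad
\rho(\Gamma;C)=\sum_{F\cap C=\emptyset}(\Gamma/F;C)\otimes w(\Gamma,F).
\]

\begin{thm}\label{thmcoint}
Both maps are coactions of $\cB$. On $H$:
\begin{itemize}
\item $\rho$ is a morphism of unital algebras,
\item $(\hat\One\otimes\id)\rho(h)=\hat\One(h)1$,
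\item $m_{1,3,24}\circ(\rho\otimes\rho)\circ\Delta=(\Delta\otimes\id)\circ\rho$.
\end{itemize}
That is, $H$ and $\cB$ are in cointeraction. On $H_C$ the last identity holds with $\bar\Delta$ in place of $\Delta$.
\end{thm}
\begin{proof}
The coaction axioms follow from \eqref{wmor} and the definition of the counit. The first point holds because a forest is chosen block by block. The second holds because $|\Gamma/F|=|\Gamma|$. The two sides of the third are
\begin{gather*}
\sum_{\gamma,F_1,F_2}\gamma/F_1\otimes(\Gamma/\gamma)/F_2\otimes w(\gamma,F_1)\,w(\Gamma/\gamma,F_2),\\
\sum_{F,\eta}\eta\otimes(\Gamma/F)/\eta\otimes w(\Gamma,F).
\end{gather*}
Lemma~\ref{bij} matches the terms and their first two factors. The third factors agree since $F=F_1\cup F_2$ and $|\gamma|+|\Gamma/\gamma|=|\Gamma|$.

On $H_C$ the two sums are restricted to the terms in which $\gamma\cup F_2$, respectively $\eta\cup F$, avoids $C$. These are the same set. The middle factors are equal as graphs, so they carry the same cut and the same external edges.
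\end{proof}

For a character $\beta:\cB\to R$ into a commutative $\Q$-algebra, put $\rho_\beta=(\id\otimes\beta)\rho$. The theorem says that $\rho_\beta$ is a bialgebra endomorphism of $H_R=H\otimes R$.

\begin{rem}
Let $\Phi:H\to\mathbb C((\varepsilon))$ be a character, with counterterm $\Phi_-$ and renormalized value $\Phi_+$ in minimal subtraction \cite{CK}. For complex-valued $\beta$, uniqueness of the Birkhoff decomposition gives $(\Phi\circ\rho_\beta)_\pm=\Phi_\pm\circ\rho_\beta$. Also, $\ell_m$ is primitive and $\rho(\ell_m)=\ell_m\otimes uc_m$. So the cointeraction survives when any chosen tadpoles are set to zero.
\end{rem}

\subsection{Comparison with a fixed spanning tree}
In \cite[Appendix C]{KY} a symbol $B^{[A_1,A_2]}$ describes a graph with non-tree edges $B$ and uncontracted tree edges $A_2$, of which $A_1$ are cut. Both sides of the cointeraction identity there are sums over pairs $(B_1,A)$. Here $A_1\subseteq A\subseteq A_2$, and the fundamental cycles of $B_1\subseteq B$ avoid $A_1$. Such a pair is the term of Lemma~\ref{bij} in which $F=A_2\setminus A$ and $\gamma$ is the union of the fundamental cycles of $B_1$. Theorem~\ref{thmcoint} allows every forest and every bridgeless subgraph.

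No information about the cuts of a given graph is lost in passing from $I$ to $\cB$. If we give its edges distinct masses, then $w(\Gamma/F',F\setminus F')$ determines both $F'$ and $F$.

\begin{rem}\label{forced}
Join a vertex of a block $\gamma_1$ to a vertex of a block $\gamma_2$ by two parallel edges $e,f$, with all masses distinct. Each side of \eqref{coint} has one term with $F=\{e\}$ whose middle factor is the tadpole $f$. Its first factor is the disjoint union of $\gamma_1$ and $\gamma_2$ on the left, and their one-vertex join on the right. So these must be identified. If $\gamma_2$ is replaced by a vertex with external edges, the same term shows that the external edges of $\gamma_1$ differ on the two sides.
\end{rem}

\subsection{Example}
Take one mass. Let $P_n$ be the cycle with $n$ edges, $\theta$ the graph with three parallel edges, and $dc$ the Dunce's cap, a triangle with one edge doubled. The reduced coproducts are $\tilde\Delta\theta=3P_2\otimes P_1$ and $\tilde\Delta\,dc=P_2\otimes P_2+2P_3\otimes P_1$. Writing elements of $\cB$ as coefficients,
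\begin{gather*}
\rho P_1=ucP_1,\qquad \rho P_2=u(c^2P_2+2cxP_1),\qquad \rho P_3=u(c^3P_3+3c^2xP_2+3cx^2P_1),\\
\rho\,dc=u^2\bigl(c^4\,dc+c^3x(2\theta+2P_1P_2)+5c^2x^2P_1^2\bigr).
\end{gather*}
On $dc$ the reduced part of either side of \eqref{coint} is
\[
u^2\bigl(c^4\,\tilde\Delta\,dc+c^3x(8P_2\otimes P_1+2P_1\otimes P_2)+10c^2x^2P_1\otimes P_1\bigr).
\]

\subsection{Classification}
Let $\cL=\ker\hat\One/(\ker\hat\One)^2$ be the space of indecomposables. The blocks form a basis. A bialgebra endomorphism $\psi$ of $H_R$ induces a linear map $\bar\psi$ on $\cL\otimes R$.

\begin{defn}
A linear map on $\cL\otimes R$ is \emph{descending} if it sends each block to a linear combination of its minors. We call $\psi$ descending if $\bar\psi$ is. The coefficient of $\Gamma$ in $\bar\psi(\Gamma)$ is the \emph{leading coefficient} at $\Gamma$.
\end{defn}

This is a weak form of what is expected of Galois conjugates of Feynman graphs \cite{ABDG,Brown}. It allows deletions and the contraction of cycles, and it puts no condition on terms that are products.

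A character $\zeta:H\to R$ gives the \emph{inner} automorphism
\[
\Ad_\zeta(\Gamma)=\sum_{\gamma_1\subseteq\gamma_2}\zeta(\gamma_1)\,\zeta^{-1}(\Gamma/\gamma_2)\ \gamma_2/\gamma_1,
\]
where the subgraphs are bridgeless and $\zeta^{-1}$ is the convolution inverse. Both $\Ad_\zeta$ and $\rho_\beta$ are descending.

\begin{thm}\label{thmclass}
Let $\mathsf M$ be any nonempty set and $R$ any commutative $\Q$-algebra. Let $\psi$ be a descending bialgebra endomorphism of $H_R$ whose leading coefficients are units. Then
\[
\psi=\Ad_\zeta\circ\rho_\beta
\]
for a unique character $\zeta:H\to R$ and a unique invertible character $\beta:\cB\to R$. If $\psi$ preserves the loop number, then $\psi=\rho_\beta$.
\end{thm}

The proof is in Appendix~\ref{app}. In terms of coactions the theorem reads as follows.

\begin{cor}\label{universal}
Let a commutative Hopf algebra $\mathcal K$ cointeract with $H$ through $\sigma:H\to H\otimes\mathcal K$. Suppose that, modulo products, the left factors of $\sigma(\Gamma)$ are minors of $\Gamma$ for every block $\Gamma$. Then $\sigma=\Ad_\zeta\circ\rho_\beta$ for unique characters $\zeta,\beta$ with values in $\mathcal K$. If $\sigma$ preserves the loop number, then $\sigma=(\id\otimes\beta)\rho$ and $\beta:\cB\to\mathcal K$ is a morphism of bialgebras.
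\end{cor}
\begin{proof}
The cointeraction axioms say that $\sigma$ extends to a bialgebra endomorphism of $H_{\mathcal K}$. Its matrix on $\cL$ is triangular, so the coaction axioms make the leading coefficients group-like, hence units. Now apply Theorem~\ref{thmclass}. If $\sigma=\rho_\beta$, coassociativity says that $(\beta\otimes\beta)\Delta_{\cB}$ and $\Delta_{\mathcal K}\beta$ give the same endomorphism. They are equal by uniqueness. The counits are handled in the same way.
\end{proof}

\begin{cor}\label{nogo}
Let $\chi:I\to R$ be a character with every $\chi(\Gamma,\emptyset)$ a unit. If $(\id\otimes\chi)\rho_I$ respects $\Delta$, there is a character $\beta$ of $\cB$ such that
\[
\chi(\Gamma,F)=\beta(u)^{|\Gamma|}\prod_{e\in F}\beta(x_{m_e})\prod_{e\notin F}\beta(c_{m_e})
\]
whenever $F=\emptyset$ or the masses of $\Gamma$ are distinct. In particular, $\rho_I$ is not a cointeraction.
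\end{cor}
\begin{proof}
By Theorem~\ref{thmclass} the map is some $\rho_\beta$. Compare the coefficients of $\Gamma/F$, to which no other forest contributes in the stated cases. If $\rho_I$ were a cointeraction, we could take for $\chi$ the inclusion of $I$ into its field of fractions. This would give $(P_1,\emptyset)(P_3,\emptyset)=(P_2,\emptyset)^2$, which is false in $I$.
\end{proof}

\begin{rem}
Integrated cuts violate this condition too. In four dimensions the fully cut bubbles with masses $(m,m)$, $(m,0)$ and $(0,0)$ are, up to a common constant, $\sqrt{1-4r}$, $1-r$ and $1$, where $r=m^2/s\in(0,\frac14)$. The corollary would require $\sqrt{1-4r}=(1-r)^2$, but $(1-r)^4>1-4r$.
\end{rem}

\begin{rem}
The word ``descending'' cannot be dropped from Theorem~\ref{thmclass}. Let $s(\Gamma)$ be the sum over all ways of subdividing one edge into two of the same mass. Subdivision preserves blocks and bridgeless subgraphs, so $s$ is a derivation and a coderivation of $H$. Then $\id+\varepsilon s$ is an automorphism over $\Q[\varepsilon]/(\varepsilon^2)$ that is not of the stated form.
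\end{rem}

\section{The coaction on Green functions}\label{secgreen}
Take one mass, and let $\sV(\varphi)$ be a formal power series. For a connected graph $G$ put
\[
\sV_G=\frac1{|\mathrm{Aut}(G)|}\prod_{v}\sV^{(\mathrm{val}(v))}(\varphi),
\]
where automorphisms act on half-edges. A single vertex contributes $\sV$. Summing over connected bridgeless graphs $\Gamma$ and over trees $T$, define
\[
\mathcal G[\sV]=\sum_\Gamma \sV_\Gamma\,\Gamma,\qquad
\mathcal G_{u,c}[\sV]=\sum_\Gamma u^{|\Gamma|}c^{e_\Gamma}\,\sV_\Gamma\,\Gamma,\qquad
\mathcal T_x[\sV]=\sum_Tx^{e_T}\sV_T .
\]
For $\sV=\sum_{n\ge3}g_n\varphi^n/n!$ and $n\geq3$, the $n$th derivative of $\mathcal G[\sV]$ at $\varphi=0$ is the image in $H$ of the Green function $g_nG^n_{core}$ of \cite{KY}.

\begin{thm}\label{thmgreen}
As formal series in $c$ and $x$,
\[
\rho\bigl(\mathcal G[\sV]\bigr)=\bigl(\mathcal T_{-x}\circ\mathcal G_{u,c}\circ\mathcal T_x\bigr)[\sV],\qquad \mathcal T_{-x}=\mathcal T_x^{-1}.
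\]
\end{thm}
\begin{proof}
We use the substitution and cancellation arguments known from the combinatorial Legendre transform \cite{Borinsky,JKM}. Let $\chi$ be a function on graphs that is multiplicative over components, equals $1$ on a vertex, and has degree $e_G$ in $c,x$. Put $\mathcal S_\chi[\sV]=\sum_G\chi(G)\sV_G$, summing over connected graphs. Then
\[
\mathcal S_{\chi_2}\circ\mathcal S_{\chi_1}=\mathcal S_\chi,\qquad \chi(G)=\sum_{A\subseteq E_G}\chi_1(A)\,\chi_2(G/A).
\]
Indeed, by the Leibniz rule the left side replaces each vertex of an outer graph by a connected graph and attaches its half-edges in all ways. These data are equivalent, with their automorphisms, to a graph $G$ with a set $A$ of inner edges. The orbit--stabilizer formula turns the sum over pairs $(G,A)$ into the right side. In particular $\mathcal T_{x'}\circ\mathcal T_x=\mathcal T_{x+x'}$.

Hence the coefficient of $\sV_G$ in the threefold composite is
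\[
\sum x^{e_F}\,u^{|\eta|}c^{e_\eta}\,(-x)^{e_{F'}}\ \eta .
\]
The sum is over $E_G=F\sqcup\eta\sqcup F'$ with $F$ a forest, $\eta$ bridgeless in $G/F$, and $(G/F)/\eta$ a tree. The last two conditions say that $F'$ is the set of bridges of $G$ outside $F$. If $G$ has a bridge, moving it between $F$ and $F'$ changes the sign and keeps the blocks of $\eta$, so the sum is zero. Otherwise $F'=\emptyset$ and the sum is $\rho(G)$.
\end{proof}

\section{Conclusions}\label{secconcl}
Renormalization and cutting cointeract on all graphs at once, provided that cuts are recorded edge by edge, as in their integrands. Among coactions by minors, this cointeraction is universal up to inner automorphisms.

Like the theorem of \cite{KY}, these results are algebraic. We do not claim that $\rho$ computes the analytic monodromy of Feynman integrals. Corollary~\ref{nogo} shows that \eqref{rhoI} with integrated cuts as coefficients cannot satisfy \eqref{coint} on $H$. We have not classified endomorphisms that are not descending or whose leading coefficients are not units.

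\appendix
\section{Descending endomorphisms}\label{app}
We first determine the leading coefficients. The main work is then the infinitesimal statement, Proposition~\ref{propcoder}, from which Theorem~\ref{thmclass} follows by successive approximation.

\subsection{The cobracket}
The antisymmetrized reduced coproduct induces a cobracket $\delta:\cL\to\cL\otimes\cL$, and every $\bar\psi$ respects it. For a graph $G$ let $[G]\in\cL$ be $G$ if $G$ is a block, and $0$ otherwise. In particular $[G]=0$ if $G$ has an isolated vertex. For a set $U$ of vertices let $G_U$ be the induced subgraph. Let $G/U$ be obtained by removing the edges of $G_U$ and merging $U$ into one vertex.

If $G$ has no self-loops and its vertex set $V$ has at least two elements, then
\begin{equation}\label{cobr}
\delta[G]=\sum_{U\subset V,\ 2\le|U|<|V|}[G_U]\wedge[G/U]+\sum_{e}[G-e]\wedge\ell_{m_e},
\end{equation}
where $a\wedge b=a\otimes b-b\otimes a$. If $G$ is disconnected or has a bridge, every term vanishes. Otherwise consider a term $\gamma\otimes G/\gamma$ of $\Delta(G)$ with both factors blocks, and let $U$ be the vertex set of $\gamma$. If $U\ne V$, then $G/\gamma$ has no self-loops, so $\gamma=G_U$. If $U=V$, then $G/\gamma$ is a tadpole. This proves \eqref{cobr}. Also $\delta\ell_m=0$.

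The next lemma is an analogue of the computation of norms in \cite{DFM}.

\begin{lem}\label{lemdiag}
Let $\nu$ assign a unit of $R$ to each block. If $\Gamma\mapsto\nu(\Gamma)\Gamma$ respects $\delta$, then $\nu(\Gamma)=\beta(w(\Gamma,\emptyset))$ for an invertible character $\beta$ with all $\beta(x_m)=0$.
\end{lem}
\begin{proof}
Whenever $\gamma\otimes\gamma'$ has a nonzero coefficient in $\delta\Gamma$, we have $\nu(\Gamma)=\nu(\gamma)\nu(\gamma')$. By the second sum in \eqref{cobr}, the ratio $\nu(\Gamma)/\prod_e\nu(\ell_{m_e})$ does not change when an edge is added between distinct vertices. Two blocks on the same $n\geq2$ vertices lie in a common one. So the ratio is a unit $q_n$ depending only on $n=v_\Gamma$, with $q_1=1$.

For $n\ge2$ take $P_{n+1}$ with one edge tripled. The first sum in \eqref{cobr} is then $\theta\wedge P_n\neq0$, so $q_{n+1}=q_2q_n$. Thus $q_n=q_2^{n-1}$. Since $v_\Gamma-1=e_\Gamma-|\Gamma|$, we can take $\beta(u)=q_2^{-1}$ and $\beta(c_m)=q_2\,\nu(\ell_m)$.
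\end{proof}

\subsection{Coderivations}
A \emph{coderivation} is a linear map $D:\cL\to\cL$ with $\delta D=(D\otimes\id+\id\otimes D)\delta$. It has \emph{type} $(S,k)$ if it removes the nonempty multiset $S$ from the masses of each block and lowers the number of vertices by $k\ge0$. We write $d$ for the size of $S$. For a linear form $Y$ on $\cL$ and for $m\in\mathsf M$ put
\[
\ad_Y=(Y\otimes\id)\delta,\qquad \kappa_m(G)=\sum_{e\text{ not a self-loop},\ m_e=m}[G/e].
\]
These are descending coderivations, being the first-order terms of $\Ad_\zeta$ and $\rho_\beta$.

\begin{prop}\label{propcoder}
A descending coderivation of type $(S,k)$ is a multiple of $\kappa_m$ if $(S,k)=(\{m\},1)$. Otherwise it is $\ad_Y$ for a form $Y$ supported on the blocks with masses $S$ and $k+1$ vertices.
\end{prop}

We describe the dual of $\cL$ by polynomials. This device, and the division by $\omega$ below, are modelled on the symbolic method for evolution equations \cite{SW}. That brackets with an edge and with a tadpole are dual to contraction and deletion is familiar from graph complexes \cite{KWZ}.

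Let $\fg$ be the Lie algebra of finitely supported linear forms on $\cL$, with $[X,Z]=(X\otimes Z)\delta$. Let $\fg_n$ be the part supported on blocks with $n$ vertices. Then $\fg_1$ is abelian, with basis $\lambda_m$ dual to $\ell_m$. For $n\ge2$ take a variable $y_{ij}^m$ for each mass $m$ and each unordered pair of distinct vertices in an $n$-set. Monomials $y^g$ correspond to graphs $G_g$ without self-loops on this set. Identify $X\in\fg_n$ with
\[
X(y)=\sum_gX([G_g])\,\frac{y^g}{g!},
\]
in multi-index notation. Then $\fg_n$ consists of the polynomials that are invariant under permutations of the vertices and all of whose monomials are blocks.

Let $y_U$ be the variables inside $U$. Let $y/U$ be obtained by merging $U$ into a vertex $*$, with $y^m_{*j}=\sum_{i\in U}y^m_{ij}$. For $X\in\fg_a$ and $Z\in\fg_b$ with $a,b\ge2$, equation \eqref{cobr} and the multinomial theorem give
\begin{gather}
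[X,Z]=\sum_{|U|=a}X(y_U)Z(y/U)-\sum_{|U|=b}Z(y_U)X(y/U),\label{br}\\
[X,\lambda_m]=\omega_mX,\qquad\omega_m=\sum_{i<j}y^m_{ij}.\label{brl}
\end{gather}
In \eqref{br}, $U$ runs over subsets of a set of $a+b-1$ vertices. By \eqref{brl} the centre of $\fg$ is zero, so $Y\mapsto\ad_Y$ is injective.

The transpose $D^*$ of a coderivation of type $(S,k)$ is a derivation of $\fg$ that maps $\fg_n$ to $\fg_{n+k}$. If $k=0$ it kills $\fg_1$, because a block with one vertex has only one edge.

\subsection{Thick graphs}
Fix a mass $m_0$ and write $\lambda=\lambda_{m_0}$ and $\omega=\omega_{m_0}$. A block with at least two vertices is \emph{$N$-thick} if any two of its vertices are joined by at least $N$ edges of mass $m_0$.

\begin{lem}\label{lemthick}
Let $D$ be a coderivation of type $(S,k)$ that vanishes on all $N$-thick blocks, for some $N$. If $k=0$, then $D=0$. If $k\geq1$, then $D$ has the form stated in Proposition~\ref{propcoder}.
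\end{lem}
\begin{proof}
Put $X=D^*\lambda$. If $k\ge1$, let $Y$ be the rational function $X/\omega$. If $k=0$, then $X=0$ and we put $Y=0$. Formula \eqref{br} makes sense for rational functions. Let $Z\in\fg_n$ with $n\ge2$. From $\omega(y)=\omega(y_U)+\omega(y/U)$, and by applying $D^*$ to $\omega Z=[Z,\lambda]$, we get
\[
[Y,\omega Z]=\omega[Y,Z]-[X,Z],\qquad D^*(\omega Z)=\omega D^*Z-[X,Z].
\]
So $E(Z)=D^*Z-[Y,Z]$ satisfies $E(\omega Z)=\omega E(Z)$. With a formal variable $t$ it follows that
\begin{align*}
\sum_{j\ge0}\frac{t^j}{j!}D^*(\omega^jZ)=e^{t\omega}E(Z)
&+\sum_{|U|=k+1}e^{t\omega(y/U)}\,Y(y_U)Z(y/U)\\
&-\sum_{|U|=n}e^{t\omega(y_U)}\,Z(y_U)Y(y/U).
\end{align*}
The two sums are absent if $k=0$. Otherwise each of their exponents differs from $t\omega$.

Apply $\prod_{i<j}\partial_{ij}^N$, where $\partial_{ij}=\partial/\partial y^{m_0}_{ij}$. By hypothesis this kills the left side. Over the field $\mathbb K$ of rational functions in $y$, the series $e^{t\alpha}$ with distinct $\alpha\in\mathbb K$ are linearly independent over $\mathbb K[t]$. Hence $\prod_{i<j}(\partial_{ij}+t)^NE(Z)=0$. The top coefficient in $t$ gives $E(Z)=0$. So $D^*Z=[Y,Z]$, which settles the case $k=0$.

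Let $k\ge1$. Applying $D^*$ to $[\lambda_m,\lambda]=0$ gives $D^*\lambda_m=\omega_mY$. It remains to identify $Y$.

Take $Z=(y_{12}^{m_0})^2$. The denominators in $[Y,Z]$, on $k+2$ vertices, are the forms $\omega(y_U)$ with $|U|=k+1$ and $\omega(y/U)$ with $|U|=2$. These are sums over distinct sets of pairs, since the former miss one vertex and the latter miss none. So for $|U|=k+1$ only one summand can have a pole along $\omega(y_U)=0$. But $[Y,Z]=D^*Z$ is a polynomial, and $Z(y/U)$ is prime to $\omega(y_U)$. Therefore $\omega$ divides $X$, and $Y$ is an invariant polynomial with masses $S$.

Suppose $k\ge2$ and some monomial of $Y$ is not a block. Set to zero all variables on pairs that are not adjacent in this monomial. No block is supported on the remaining pairs, so $X$ becomes zero. Neither $Y$ nor $\omega$ does, as $S\ne\emptyset$. This contradicts $X=\omega Y$. So $Y\in\fg$ and $D=\ad_Y$.

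If $k=1$, then $Y$ is a multiple of $\prod_{m\in S}y^m_{12}$, which lies in $\fg$ unless $S=\{m\}$. In that case we compare coefficients at a block $G$ in \eqref{br} for $[y_{12}^m,Z]$. The second sum contributes nothing, since $G$ has no vertex of valence one. The first gives $Z(\kappa_mG)$, since $[G/e]=0$ when $v_G\geq3$ and $e$ has a parallel edge. Also $\omega_{m'}y^m_{12}$ is the polynomial of $\lambda_{m'}\circ\kappa_m$. So $D$ is a multiple of $\kappa_m$.
\end{proof}

\subsection{Deleting edges}
When $k=0$ the difficulty is that different deletions can give isomorphic graphs. We separate them by inserting large bundles of parallel edges.

\begin{lem}\label{lemdel}
Let $D$ be a descending coderivation of type $(S,0)$. If $d=1$, assume also that $D$ vanishes on blocks with two vertices. Then $D$ vanishes on all $(d+4)$-thick blocks.
\end{lem}
\begin{proof}
For any graph $K$ without self-loops we can choose numbers $a(A)$ with
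\begin{equation}\label{expr}
D[K]=\sum_A a(A)\,[K-A],
\end{equation}
where $A$ runs over the sets of $d$ edges of $K$.

\emph{Step 1: separating one vertex set.}
Let $2\le|U|<v_K$. List all graphs $K_W$ and $K/W$, for $2\le|W|<v_K$, that have $|U|$ vertices. Call $U$ \emph{separated} if $K_U$ is the only entry of the list whose number of edges is within $d$ of $e_{K_U}$.

Suppose $U$ is separated. Expand $\delta D[K]=(D\otimes\id+\id\otimes D)\delta[K]$ by \eqref{cobr}. Keep the terms whose left factor has $|U|$ vertices and between $e_{K_U}-d$ and $e_{K_U}$ edges. Each such factor comes from an entry of the list by deleting at most $d$ edges, so the entry is $K_U$. Thus
\[
\sum_Aa(A)\,[K_U-A]\otimes[K/U-A]=D[K_U]\otimes[K/U]+[K_U]\otimes D[K/U].
\]
Sorting by the number of edges in the left factor gives
\begin{align}
D[K/U]&=\sum_{A\cap K_U=\emptyset}a(A)\,[K/U-A]&&\text{if $K_U$ is a block,}\label{s1}\\
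D[K_U]&=\sum_{A\subseteq K_U}a(A)\,[K_U-A]&&\text{if $K/U$ is a block,}\label{s2}\\
0&=\sum_{\emptyset\neq A\cap K_U\neq A}a(A)\,[K_U-A]\otimes[K/U-A].\label{s3}
\end{align}

\emph{Step 2: blowing up vertices.}
Let $\Gamma$ be a block with all valences at least $d+2$. A \emph{blow-up} $G$ of $\Gamma$ has the half-edges of $\Gamma$ as its vertices. The edges of $\Gamma$ form a perfect matching of $G$, and we call them \emph{light}. In addition, any two half-edges in the same corolla, that is, at the same vertex of $\Gamma$, are joined by a \emph{bundle} of edges of mass $m_0$. The sizes of the bundles are distinct numbers of the form $2^iQ$, for one integer $Q>e_\Gamma+d$. So if two unions of bundles and light edges have edge counts within $d$ of each other, they contain the same bundles.

We claim that an expression \eqref{expr} for $G$ implies
\begin{equation}\label{collapse}
D\Gamma=\sum_{A\text{ light}}a(A)\,[\Gamma-A].
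\end{equation}
Merge the corollas one at a time. Let $K$ be the current graph and $U$ a corolla not yet merged. Then $K_U$ is a block without light edges. If $K_W$ has $|U|$ vertices and the same bundles as $K_U$, then $W=U$. If $K/W$ has the same bundles as $K_U$, then $|W\cap U|\le1$, so $K/W$ also has at least $|U|-1>d$ light edges. Hence $U$ is separated, and repeated use of \eqref{s1} proves \eqref{collapse}.

\emph{Step 3: prisms.}
Now let $\Gamma$ be $(d+4)$-thick. Fix a blow-up $G$ and an expression \eqref{expr} for it. By \eqref{collapse} it suffices to show that $a(A)=0$ for all light $A$.

Take three parallel edges $e_1,e_2,e_3$ of $\Gamma$, and let $U$ be the set of their six half-edges. Then $G_U$ is a prism, made of two triangles of bundles joined by $e_1,e_2,e_3$. If $G_W$ has six vertices and the same bundles, then $W=U$. If $G/W$ had the same bundles, then $W$ would contain all the other bundles. These cover every vertex of $G$, which is impossible. So $U$ is separated.

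The graph $G/U$ is a block, and remains one after deleting up to $d-1$ light edges. Indeed, the image of each corolla spans a complete graph on at least three vertices. Any two of these images are still joined by at least $(d+4)-3-(d-1)=2$ disjoint light edges.

Let $d=1$. The prism is a blow-up of the graph $\theta$ on $e_1,e_2,e_3$. By \eqref{s2} and then \eqref{collapse},
\[
0=D\theta=\sum_{i=1}^3a(\{e_i\})\,[\theta-e_i].
\]
Each $\theta-e_i$ is a block, so the three coefficients sum to zero. This holds for any three out of at least five parallel edges, so all of them vanish.

Let $d\ge2$ and let $A_0$ be a set of $d$ light edges. Choose $e_1\in A_0$ and $e_2,e_3\notin A_0$ parallel to it. Then $A_0$ occurs in \eqref{s3}, and both $G_U-A_0$ and $G/U-A_0$ are blocks. Suppose that $A$ gives the same tensor. In each factor, the number of edges between two vertices determines which bundles join them. So the two isomorphisms map every pair of vertices joined by a bundle to itself. Each vertex lies in at least two such pairs, so they fix all vertices. A light edge is the only edge between its ends in $G_U$ or $G/U$. Hence $A\supseteq A_0$, and so $A=A_0$. Now \eqref{s3} gives $a(A_0)=0$.
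\end{proof}

\begin{proof}[Proof of Proposition~\ref{propcoder}]
Let $k\ge1$ and let $G$ be $(d+2)$-thick. Consider a minor of $G$ with $d$ fewer edges and with fewer vertices. Deleting $d$ edges cannot isolate a vertex, so two vertices have been merged. At least two of the edges between them survive as self-loops, so the minor is not a block. Hence $DG=0$, and Lemma~\ref{lemthick} applies.

Let $k=0$. If $d\ge2$, Lemmas~\ref{lemdel} and~\ref{lemthick} give $D=0$. Let $S=\{m\}$. Since $D^*$ kills $\fg_1$, it commutes on $\fg_2$ with multiplication by every $y^{m'}_{12}$. So $Z'D^*Z=ZD^*Z'$ for $Z,Z'\in\fg_2$. By its type, $D^*$ therefore acts on $\fg_2$ as multiplication by $t\,y^m_{12}$ for some $t\in\Q$. Then $D+t\,\ad_{\lambda_m}$ vanishes on blocks with two vertices, and it is zero by the same two lemmas.
\end{proof}

\subsection{Proof of Theorem~\ref{thmclass}}
The descending coderivations of a given type are cut out by linear equations over $\Q$. By Proposition~\ref{propcoder} they form a finite-dimensional space. So the proposition holds with coefficients in $R$, as does the injectivity of $Y\mapsto\ad_Y$.

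\emph{Existence.}
The part of $\bar\psi$ that preserves the number of edges is diagonal and respects $\delta$. By Lemma~\ref{lemdiag} we can compose $\psi$ on the right with an invertible $\rho_\beta$ so that all leading coefficients become $1$.

Suppose now that $\bar\psi=\id+D+\cdots$, where $D$ removes exactly $d\ge1$ edges and the omitted terms remove more. Then $D$ is a descending coderivation. So is its component of each type, because $\delta$ respects the gradings by masses and by $v_\Gamma-1$. Hence
\[
D=\ad_Y+\sum_mt_m\kappa_m,
\]
where $Y$ is supported on blocks with $d$ edges, and all $t_m=0$ unless $d=1$.

Let $\zeta_d$ be the character that equals $Y$ on blocks. Let $\tau$ be the character of $\cB$ with $u,c_m\mapsto1$ and $x_m\mapsto t_m$. On $\cL$, the maps $\Ad_{\zeta_d}$ and $\rho_\tau$ begin with $\id+\ad_Y$ and $\id+\sum t_m\kappa_m$. Replacing $\psi$ by $\Ad_{\zeta_d}^{-1}\circ\psi\circ\rho_\tau^{-1}$ therefore raises $d$, and $\tau$ is needed only for $d=1$. We have $\Ad_{\zeta_1}\circ\cdots\circ\Ad_{\zeta_d}=\Ad_{\zeta_d\star\cdots\star\zeta_1}$, and these convolution products stabilize on each graph. We obtain $\zeta$ and $\beta$ such that the original $\psi$ and $\psi'=\Ad_\zeta\circ\rho_\beta$ agree on $\cL$.

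If $\psi$ and $\psi'$ agree on blocks with fewer edges than the block $\Gamma$, then $\psi(\Gamma)-\psi'(\Gamma)$ is primitive and vanishes in $\cL\otimes R$. In a connected graded commutative Hopf algebra over $\Q$, the primitives inject into the indecomposables \cite[Proposition 4.17]{MM}. This persists after tensoring with $R$. By induction $\psi=\psi'$.

\emph{Uniqueness.}
Suppose $\zeta\ne\hat\One$. Let $Y$ be its restriction to the blocks with the least number of edges on which it is not identically zero. Then $\Ad_\zeta$ begins with $\id+\ad_Y$ on $\cL$, and $\ad_Y$ is nonzero and lowers the loop number. Every $\rho_\beta$ preserves the loop number. This proves the last statement of the theorem. Since the $\Ad_\zeta$ and the invertible $\rho_\beta$ each form a group, it also shows that $\psi$ determines $\zeta$ and $\rho_\beta$. Finally, the values of $\rho_\beta$ on $P_1$ and $P_2$ with mass $m$ give $\beta(uc_m)$, $\beta(uc_m^2)$ and $\beta(uc_mx_m)$. These determine $\beta$. \qed

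\end{document}
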